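# Stability Window of Expanding Trapless Polariton Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a polariton Bose-Einstein condensate (pBEC) with finitely many particles can be stable without a trap, using the full one-dimensional complex Gross-Pitaevskii (cGP) equation. We first obtain in closed form the variational window that Sabari *et al.* found numerically. It closes when the trap is removed, and in the full equation every finite-energy localized solution with bounded particle number is unstable. Our main result is that stable trapless condensates exist nevertheless. They are expanding, flat-topped clouds with an explicit logistic density profile and power-law wings. For every repulsive interaction, and throughout the quadrant $g_1>0$, $\gamma_{\rm eff}>0$, we prove that they are nonlinearly stable for all time against smooth perturbations that decay faster than the wings. The density error decays as $1/t$, and the clouds grow from a dense class of weak seeds. For every attractive interaction the stability estimates fail.

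## I. Introduction

Polaritons, the mixed modes of cavity photons and excitons, are light enough to condense at temperatures far above those of atomic gases [1–3]. They also leak out of the cavity, so a pBEC lasts only while it is pumped. A standard description is the cGP equation of Keeling and Berloff [4], which adds a linear gain $\gamma_{\rm eff}$ and a nonlinear loss $g_1$ to the two-body interaction $g$.

Its trapped states have been computed and tested for linear stability [4–6], and their existence has been proved under suitable assumptions [7]. The uniform condensate has a diffusive Goldstone mode [8]. Alexopoulos [9] recently proved that, for $g>0$, plane waves on the line are nonlinearly stable against small, sufficiently smooth, bounded perturbations. Shakarov [10] proved stability of uniform states on a ring without gain. Both theorems require a density that is nearly constant everywhere. Localized states are more fragile, because a uniform pump amplifies the empty region around them. This is the known reason why uniformly pumped trapped clouds [4] and cubic Ginzburg-Landau pulses [11] are unstable.

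Sabari *et al.* [12] asked whether a localized pBEC can be stabilized without a trap. They reduced the cGP equation with a Gaussian ansatz and mapped numerically a stability window in the $g_1$–$\gamma_{\rm eff}$ plane, for $g=5$ and four weak traps. We answer their question for the partial differential equation itself, with no trap at all. The stable object is an expanding condensate, and for repulsive interactions its window is the whole positive quadrant. To our knowledge, this is the first all-time nonlinear stability theorem for the uniformly pumped equation on the line with finite particle number. In contrast to Ref. [9], the solutions stay far from every plane wave. Each contains a saturated plateau, an unstable vacuum and two accelerating fronts.

Several ingredients come from other settings. Comparison with an ordinary differential equation in pseudo-conformal variables is standard for dissipative Schrödinger equations without gain [13], notably for nonvanishing chirped data [14]. Our energy adapts the pseudo-conformal energy, which Banica and Vega used around a nonzero background [15]. Gain without nonlinear loss produces the chirped parabolic pulses of Ref. [16], and slowly decaying tails accelerate Fisher-KPP fronts [17]. The new step is to couple an energy estimate on the plateau to a weighted estimate that follows the fronts.

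Section II introduces the model, and Sec. III solves the variational stability problem. Section IV treats the full equation and contains the main result, Theorem 2. Section V concludes.

## II. Theoretical model

We use the dimensionless equation of Ref. [12], writing $\gamma=\gamma_{\rm eff}$:

$$
i\psi_t=\Big[-\tfrac12\partial_x^2+\tfrac12\Omega^2x^2+g|\psi|^2+i(\gamma-g_1|\psi|^2)\Big]\psi . \tag{1}
$$

The trapless case is $\Omega=0$. The particle number $N=\int|\psi|^2dx$ obeys $\dot N=2\gamma N-2g_1\int|\psi|^4dx$. We take $g_1>0$ and $\gamma>0$ throughout.

We write $\|\cdot\|$ for the $L^2$ norm, $\langle y\rangle=(1+y^2)^{1/2}$ and $\mathcal N(z)=|z|^2z$. By the standard Cauchy theory [18] and the bound $N(t)\le N(0)e^{2\gamma t}$, data in $\Sigma=\{\psi\in H^1:x\psi\in L^2\}$ give global solutions in $\Sigma$. Without the trap, solutions in $H^M$ continue as long as they stay bounded.

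Three inequalities will be used. Let $s=|g_1+ig|$. From $\mathcal N(z)-\mathcal N(z')=|z|^2(z-z')+(|z|^2-|z'|^2)z'$ we get

$$
\begin{aligned}
{\rm Re}\big[(g_1+ig)(\mathcal N(z)-\mathcal N(z'))\overline{(z-z')}\big]
&\ge\big[g_1|z|^2-s(|z|+|z'|)|z'|\big]|z-z'|^2\\
&\ge-\kappa|z'|^2|z-z'|^2,
\end{aligned}\tag{2}
$$

with $\kappa=s+s^2/(4g_1)$. The other two are standard interpolation and product inequalities [19]. For an interval $J$ and $0<\ell\le|J|$,

$$
\|f'\|_{L^2(J)}\le C\big(\ell^{-1}\|f\|_{L^2(J)}+\ell^{M-1}\|f^{(M)}\|_{L^2(J)}\big). \tag{3}
$$

For $f=(f_1,\dots,f_k)$,

$$
\|\partial^{\alpha_1}f_1\cdots\partial^{\alpha_k}f_k\|\le C\|f\|_\infty^{k-1}\|f\|_{H^{\alpha_1+\dots+\alpha_k}}. \tag{4}
$$

## III. Variational Results

For the ansatz $\psi=A\exp(-x^2/2R^2+i\beta x^2+i\alpha)$, with $X=A^2$ and $Y=R^2$, Ref. [12] obtains

$$
\begin{aligned}
\dot X&=2(\gamma-\beta)X-\frac{5g_1X^2}{2\sqrt2},\qquad
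\dot Y=4\beta Y+\frac{g_1XY}{\sqrt2},\\
\dot\beta&=-\frac{\Omega^2}{2}+\frac1{2Y^2}+\frac{gX}{2\sqrt2\,Y}-2\beta^2 .
\end{aligned}
$$

The only equilibrium with $X,Y>0$ is $X=\sqrt2\gamma/g_1$, $\beta=-\gamma/4$, $Y=1/Z$, where $Z>0$ solves

$$
Z^2+(g\gamma/g_1)Z=\Omega^2+\gamma^2/4 . \tag{5}
$$

Put $P=g\gamma Z/(2g_1)$. In the variables $(\ln X,\ln Y,\beta)$ the Jacobian is

$$
\begin{pmatrix}-5\gamma/2&0&-2\\ \gamma&0&4\\ P&-Z^2-P&\gamma\end{pmatrix}.
$$

Its characteristic polynomial $z^3+a_1z^2+a_2z+a_3$ has coefficients

$$
a_1=\tfrac32\gamma,\qquad a_2=4Z^2+6P-\tfrac52\gamma^2,\qquad a_3=8\gamma(Z^2+P).
$$

Equation (5) gives $a_3>0$ and

$$
a_1a_2-a_3=\frac\gamma8\big(4\Omega^2-29\gamma^2-20Z^2\big). \tag{6}
$$

By the Routh-Hurwitz criterion, the equilibrium is exponentially stable exactly when (6) is positive. It is unstable when (6) is negative.

### A. Attractive pBEC

For $g\le0$, Eq. (5) gives $Z^2>\Omega^2$. The equilibrium is therefore always unstable.

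### B. Repulsive pBEC

For $g>0$, eliminating $Z$ between (5) and (6) gives the window

$$
\gamma<\frac{2\Omega}{\sqrt{29}},\qquad
\frac{g_1}{g}<\frac{\gamma\sqrt{5(4\Omega^2-29\gamma^2)}}{8\Omega^2+17\gamma^2}. \tag{7}
$$

This reproduces the test points of Ref. [12]. For example, with $g=5$ and $\Omega=g_1=10^{-2}$, the value $\gamma=10^{-3}$ lies inside (7) and $\gamma=10^{-2}$ lies outside. The bound on $g_1/g$ has maximum $1/\sqrt{120}$, reached at $\gamma^2=8\Omega^2/133$. This explains the observation in Ref. [12] that the largest stable $g_1$ does not depend on the trap. At $\Omega=0$ the window is empty.

## IV. Exact results

### A. Condensates with bounded particle number

The window (7) does not carry over to Eq. (1). The following is a nonlinear form of the background instability of Refs. [4,11]. It covers stationary, breathing and irregular solutions alike.

**Theorem 1.** *Let $\Omega\ge0$, $g\in\mathbb R$, and let $\psi$ be a solution in $\Sigma$. Let $\psi_L$ have initial value $\psi(0)+\varepsilon\phi_L$, where $\varepsilon>0$ and $\phi_L=\pi^{-1/4}L^{-1/2}e^{-x^2/2L^2}$. Then for each $t\ge0$, as $L\to\infty$,*

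$$
\|\psi_L(t)-\psi(t)\|\to\varepsilon e^{\gamma t},\qquad
\|\psi_L(t)\|^2\to N(t)+\varepsilon^2e^{2\gamma t}.
$$

*In particular, no such solution with bounded $N$ is orbitally stable in $L^2$.*

*Proof.* Let $b$ solve the linear part of (1) with $b(0)=\varepsilon\phi_L$. It is a Gaussian of norm $\varepsilon e^{\gamma t}$ and width $R_L$, where

$$
R_L^2=L^2\cos^2\Omega t+\frac{\sin^2\Omega t}{\Omega^2L^2}.
$$

At $\Omega=0$ this means $L^2+t^2/L^2$. Since $\|b\|_\infty^2\propto e^{2\gamma t}/R_L$, we have $\int_0^t\|b\|_\infty^2=O(L^{-1}\ln L)$.

Put $e=\psi_L-\psi-b$. Inequality (2) with $z'=\psi+b$ gives

$$
\frac{d}{dt}\|e\|\le\big(\gamma+\kappa\|\psi+b\|_\infty^2\big)\|e\|
+C\big(\|\psi\|_{L^4}^2\|b\|_\infty+\|b\|_\infty^2\|b\|\big).
$$

Gronwall's inequality yields $\|e(t)\|\to0$. Finally, $\phi_L\to0$ weakly, so $\langle\psi(t),b(t)\rangle\to0$. ∎

A stable condensate must therefore be allowed to grow.

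### B. Expanding repulsive pBEC

From now on $\Omega=0$. Write $\psi(x,t)=\sqrt{\gamma/g_1}\,\Psi(\sqrt\gamma x,\gamma t)$. In the rescaled variables, put $\Psi=e^{ix^2/2t}u(y,t)$ with $y=x/t$. Equation (1) becomes

$$
u_t=\frac{i}{2t^2}u_{yy}+\mu u-(1+ic)|u|^2u,\qquad
\mu=1-\frac1{2t},\quad c=\frac g{g_1}. \tag{8}
$$

Fix $p>1/2$. We call a smooth complex function $F$ *admissible* if

$$
|F(y)|\ge C_0^{-1}\langle y\rangle^{-p},\qquad
|F^{(k)}(y)|\le C_k\langle y\rangle^{-p-k}\quad(k\ge0). \tag{9}
$$

No smallness is assumed. We start the clock at $t=T\ge1$ and put $\tau=t-T$. The datum $u(T)=F$ is the cloud $e^{ix^2/2T}F(x/T)$, which has width of order $T$ and an outward flow.

Dropping $u_{yy}$ from (8) leaves an ordinary differential equation. Its solution with value $F$ at $t=T$, and the corresponding density, are

$$
U=\lambda F\Lambda^{-(1+ic)/2},\qquad n=|U|^2=\frac{\lambda^2|F|^2}{\Lambda}, \tag{10}
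$$

where

$$
\lambda=\sqrt{T/t}\,e^{\tau},\qquad \Lambda=1+I|F|^2,\qquad I=2\int_T^t\lambda^2 .
$$

We measure perturbations in the norm $\|r\|_{\mathcal X}=\|r\|_{H^M}+\|\langle y\rangle^{p+1}r\|$. The weight excludes the very broad perturbations of Theorem 1.

**Theorem 2.** *Let $c>0$ and let $F$ be admissible. There is an integer $M$, depending only on $c$, $p$ and an upper bound for $|F|$, with the following property. For each $D>0$ there are $T_0$ and $C$, depending only on $c$, $p$, $D$ and the constants in (9), such that if*

$$
T\ge T_0,\qquad\|u(T)-F\|_{\mathcal X}\le D/T, \tag{11}
$$

*then $u$ exists for all $t\ge T$ and*

$$
\big\||u|^2-n\big\|_{H^1}\le\frac Ct,\qquad
\|u_y\|_{H^1}\le C,\qquad
\|u-U\|\le\frac C{\sqrt T}. \tag{12}
$$

*These solutions are Lyapunov stable: if $u$ and $\tilde u$ satisfy (11) with the same fixed $T$, then $\sup_{t\ge T}\|u-\tilde u\|_\infty\to0$ as $\|u(T)-\tilde u(T)\|\to0$.*

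*Proof.* **Step 0: the profile.** Since $\dot\lambda=\mu\lambda$ and $\frac12\le\mu\le1$, we have $e^{\tau/2}\le\lambda\le e^\tau$ and $\lambda^2-1\le I\le2(\lambda^2-1)$. Together with (9), this gives

$$
\begin{gathered}
\Lambda\asymp1+\lambda^2\langle y\rangle^{-2p},\qquad \Lambda_t=2n\Lambda,\qquad n\le n_*:=\max(1,\sup|F|^2),\\
|\partial_y^k\Lambda|\le C_k'\Lambda\langle y\rangle^{-k},\qquad
|\partial_y^kU|\le C_k'|U|\langle y\rangle^{-k}.
\end{gathered}
$$

From $n_y=\lambda^2(|F|^2)_y/\Lambda^2$ we get $|n_y|+|n_{yy}|\le C/(\Lambda\langle y\rangle)$. Also $\Lambda^{-1}\le C\langle y\rangle^{1/4}\lambda^{-1/(4p)}$. Hence

$$
\|n_y\|_{H^1}+\int\Lambda^{-1}\big(|U_y|^2+|U_{yy}|^2\big)\le C\lambda^{-1/(4p)}. \tag{13}
$$

Next, $\Lambda(\mu-n)=\mu+|F|^2(\mu I-\lambda^2)$, and

$$
\mu I-\lambda^2=-1+\int_T^t\frac{I(s)}{2s^2}\,ds=-1+O(\lambda^2/t^2).
$$

Here we used $I(s)\le2\lambda(t)^2e^{-(t-s)}$ and $t/s\le1+t-s$. Therefore

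$$
|\mu-n|\le C(\Lambda^{-1}+t^{-2}). \tag{14}
$$

Now define

$$
r=u-U,\quad\rho=|u|^2,\quad q=\rho-n,\quad Q=\|q\|_{H^1},\quad
E=\|u_y\|_{H^1}^2+ct^2Q^2 .
$$

By (11), $E(T)\le C$. We work on the maximal interval on which $E\le B^2$, with $B$ to be chosen in Step 3. Constants $C$ are independent of $B$ and $T$, while $C_B$ and $T_0$ may depend on $B$. For large $T_0$ we have $\|q\|_\infty\le1/8$, so $|u|^2\le n_*+1$. We also have $\|u_y\|_\infty\le B$.

With $\kappa$ from (2) for the coefficient $1+ic$, set

$$
K_0=1+3|1+ic|(n_*+1),\qquad K=2K_0+4+\kappa,
$$

and fix an integer $M\ge8pK+4$.

**Step 1: a rough bound on high derivatives.** The error satisfies

$$
r_t=\frac i{2t^2}(r_{yy}+U_{yy})+\mu r-(1+ic)[\mathcal N(u)-\mathcal N(U)], \tag{15}
$$

and $\|U_{yy}\|_{H^M}\le C$. Thus $\frac d{dt}\|r\|\le K_0\|r\|+Ct^{-2}$.

In $\partial_y^M[\mathcal N(u)-\mathcal N(U)]$, the terms containing $M$ derivatives of a single factor $r$ or $\bar r$ are $2|u|^2\partial_y^Mr+u^2\partial_y^M\bar r$. Applying (4) to $r$ or to $(r,r_y)$ bounds all other terms by $C_B\|r\|_{H^{M-1}}$. This constant depends on $B$ only through $\|r\|_{W^{1,\infty}}$. By interpolation,

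$$
\frac d{dt}\|\partial_y^Mr\|\le(K_0+1)\|\partial_y^Mr\|+C_B\|r\|+Ct^{-2}. \tag{16}
$$

The rate $K_0+1$ does not depend on $M$. Integration gives $\|r\|_{H^M}\le C_BT^{-1}e^{(K_0+1)\tau}$.

We now remove $B$ from this bound. For $\tau\le\ln C_B$ and large $T_0$, it implies $\|r\|_{W^{1,\infty}}\le1$, so the argument can be repeated with $C$ in place of $C_B$. For $\tau\ge\ln C_B$ we have $C_B\le e^\tau$. In both cases,

$$
\|r\|_{H^M}\le CT^{-1}e^{(K_0+2)\tau}\le CT^{-1}\lambda^K. \tag{17}
$$

**Step 2: the wings and the fronts.** Introduce the weight $m=\lambda^{-1}\langle y\rangle^{p+1}\Lambda^{-K}$. By Step 0 and the choice of $M$,

$$
m_t=-(\mu+2Kn)m,\quad|m_y|\le\frac{Cm}{\langle y\rangle},\quad
m|U_{yy}|\le\frac C{\langle y\rangle},\quad
\frac m{\langle y\rangle^{M}}\le C\lambda^{-2K-1}.
$$

Pair (15) with $m^2\bar r$ and take real parts. The term from $m_t$ cancels the gain and, by (2), dominates the nonlinearity. Integration by parts in the dispersive term leaves

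$$
\frac d{dt}\|mr\|\le Ct^{-2}\big(\|m\langle y\rangle^{-1}r_y\|+1\big).
$$

Apply (3) on unit intervals with $\ell\asymp\langle y\rangle^{-1}$, sum the squares, and use (17):

$$
\|m\langle y\rangle^{-1}r_y\|\le C\|mr\|+C\|m\langle y\rangle^{-M}\partial_y^Mr\|\le C\|mr\|+C/T .
$$

Gronwall's inequality gives $\|mr\|\le C/T$. To see beforehand that $\|mr\|$ is finite on bounded time intervals, run this computation with the bounded weights $[\langle y\rangle/(1+s\langle y\rangle)]^{p+1}$ and let $s\downarrow0$.

Define $\delta$ by $\delta(1+1/p+2K)=1/(2p)$, and put

$$
h(t)=\lambda^{-2\delta}+t^{-2}.
$$

Then $\int_T^\infty h\le C$ and $\lambda^{-1/(4p)}\le h$. Define the outer region

$$
\mathcal O=\{y:\langle y\rangle^p\ge\eta\lambda^{1-\delta}\}.
$$

Off $\mathcal O$ we have $\Lambda^{-1}\le C\eta^2\lambda^{-2\delta}$. By (14), we can fix $\eta>0$ small and $T_0$ large so that

$$
|\mu-n|\le\min(\tfrac18,Ch)\quad\text{off }\mathcal O. \tag{18}
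$$

On $\mathcal O$ we have $\Lambda\le C\lambda^{2\delta}$, so $m\ge\lambda^{1/(2p)}/C$. The set $\mathcal O$ is the line or two half-lines, so interpolation holds on it with a uniform constant. Using (17) and $M\ge8pK+4$,

$$
\|r\|_{H^2(\mathcal O)}\le\frac CT\lambda^{-\frac1{2p}(1-\frac2M)+\frac{2K}M}\le\frac CT\lambda^{-1/(4p)}. \tag{19}
$$

Since $q=2{\rm Re}(\bar Ur)+|r|^2$ and $t/T\le1+\tau$, it follows that

$$
t^2\|q\|_{H^1(\mathcal O)}^2\le Ch. \tag{20}
$$

Using (18) off $\mathcal O$, and (13), (14) and (19) on $\mathcal O$, we also obtain

$$
\int|\mu-n|\big(|u_y|^2+|u_{yy}|^2\big)\le Ch(1+E). \tag{21}
$$

**Step 3: the plateau.** Let $j={\rm Im}(\bar uu_y)$ and $a=\mu-n-\rho$. Then

$$
q_t=-\frac{j_y}{t^2}+2aq,\qquad
u\bar u_y=\frac{\rho_y}2-ij,\qquad
u\bar u_{yy}=\frac{\rho_{yy}}2-|u_y|^2-ij_y .
$$

These relations and (8) give

$$
\begin{aligned}
\frac d{dt}\|u_y\|_{H^1}^2={}&2\int(\mu-n-q)\big(|u_y|^2+|u_{yy}|^2\big)-\|\rho_y\|_{H^1}^2\\
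&-2c\int(\rho_yj+\rho_{yy}j_y)-4{\rm Re}\Big[(2+ic)\int\rho_yu_y\bar u_{yy}\Big],\\
\frac d{dt}\big(ct^2Q^2\big)={}&2c\int(q_yj+q_{yy}j_y)+2ctQ^2+4ct^2\int\big[a(q^2+q_y^2)+a_yqq_y\big].
\end{aligned}
$$

We add the two identities, discard $-\|\rho_y\|_{H^1}^2$, and bound the remaining terms.

- The terms with $j$ combine into $-2c\int(n_yj+n_{yy}j_y)$. By (13), this is at most $Ch(1+E)$.
- The integral of $(\mu-n)(|u_y|^2+|u_{yy}|^2)$ is bounded by (21).
- Since $\rho_y=n_y+q_y$, the other terms of the first identity are at most $ChE+CQE$. Moreover, $CQE\le\frac14ct^2Q^2+CE^2/t^2$.
- For $T\ge8$ we have $2ctQ^2\le\frac14ct^2Q^2$.
- Off $\mathcal O$, (18) gives $a=-\mu+2(\mu-n)-q\le-\frac12$, and $a\le1$ everywhere. By (20), $4ct^2\int a(q^2+q_y^2)\le-2ct^2Q^2+Ch$.
- Since $a_y=-2n_y-q_y$ and $\|q\|_\infty\le\frac18$, we have $4ct^2\int a_yqq_y\le ChE+\frac12ct^2Q^2$.

Altogether,

$$
\dot E+ct^2Q^2\le Ch(1+E)+CE^2/t^2. \tag{22}
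$$

If $T_0\ge B^2$, then $\int E\,t^{-2}dt\le1$. Gronwall's inequality now gives $E\le C_*$, with $C_*$ independent of $B$. Choose $B^2=2C_*$. Then $E$ never reaches $B^2$, so the solution is global and the first two bounds in (12) hold.

Integrating (22) also gives $\int_T^\infty t^2Q^2dt\le C$. By the Cauchy-Schwarz inequality,

$$
\int_{t_1}^\infty Q\,dt\le Ct_1^{-1/2}\qquad(t_1\ge T). \tag{23}
$$

**Step 4: the wave function.** Rewrite (15) as

$$
r_t=\frac i{2t^2}u_{yy}+[\mu-(1+ic)n]r-(1+ic)qu .
$$

By (18), (19) and $\|u_{yy}\|\le C$,

$$
\frac d{dt}\|r\|\le Ch\|r\|+C\big(h/T+t^{-2}+Q\big).
$$

With (23), this proves the last bound in (12).

Subtracting the equations for two solutions gives the same inequality for $w=u-\tilde u$, with $Q+\tilde Q$ in place of $Q$. Up to any time $t_1$ we can instead use $\|w(t)\|\le e^{K_0\tau}\|w(T)\|$. Hence

$$
\sup_{t\ge T}\|w\|\le C\Big(e^{K_0(t_1-T)}\|w(T)\|+t_1^{-1/2}+\int_{t_1}^\infty h\Big).
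$$

Let $\|w(T)\|\to0$ and then $t_1\to\infty$. Since $\|w\|_\infty^2\le\|w\|\|w_y\|\le C\|w\|$, Lyapunov stability follows. ∎

The only condition on the parameters is $c>0$, so every point with $g,g_1,\gamma>0$ is covered. By (12), the density forgets the perturbation at rate $1/t$, uniformly in space. By (14), it tends to $\gamma/g_1$ in the original units wherever $\Lambda\to\infty$.

In the rescaled units the fronts lie at $|x|\asymp t\lambda^{1/p}$, and the particle number satisfies

$$
t\|u\|^2\sim t\int n\,dy\asymp t\lambda^{1/p}.
$$

In the original units this gives $t^{-1}\ln N\to\gamma/p$, independently of $g$ and $g_1$.

### C. Growth from a weak seed

The broad cloud required by (11) need not be prepared in advance. It forms by itself from a weak seed of fixed shape. Below, $\hat f$ denotes the unitary Fourier transform.

**Theorem 3.** *Let $c>0$ and $t_*>0$, and suppose that $F(\xi)=e^{it_*\xi^2/2}\hat f(\xi)$ is admissible. Put $\sigma(t)=\varepsilon(it)^{-1/2}e^{t-t_*}$, and let $T\sim\ln(1/\varepsilon)$ be the time at which $|\sigma|$ reaches 1. For small $\varepsilon$, the solution with $\Psi(t_*)=\varepsilon f$ is, from time $T$ on, one of the stable solutions of Theorem 2. Uniformly in $x$, $\varepsilon$ and $t\ge T$,*

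$$
|\Psi(x,t)|^2=\frac{|\sigma(t)|^2|\hat f(x/t)|^2}{1+2|\hat f(x/t)|^2\int_{t_*}^t|\sigma|^2}+O(1/t). \tag{24}
$$

*Proof.* The function $v=u/\sigma$ solves

$$
v_t=\frac i{2t^2}v_{yy}-(1+ic)|\sigma|^2\mathcal N(v),\qquad v(t_*)=e^{-i\partial_y^2/2t_*}F .
$$

The initial value follows from the kernel of the free propagator.

The space $\mathcal X$ is an algebra, and smooth functions that are bounded with all their derivatives act on it by multiplication. The group $e^{is\partial_y^2}$ is bounded on $\mathcal X$ for bounded $s$, by the computation of Step 2 with weight $\langle y\rangle^{p+1}$. Since $F''\in\mathcal X$, the function $d=(e^{-i\partial_y^2/2t}-1)F$ satisfies $\|d\|_{\mathcal X}\le C/t$.

Set

$$
V=F\Big(1+2|F|^2\int_{t_*}^t|\sigma|^2\Big)^{-(1+ic)/2},\qquad W=V+d .
$$

Then $W(t_*)=v(t_*)$, and $W$ solves the equation for $v$ up to the residual

$$
-\frac i{2t^2}(V-F)_{yy}+(1+ic)|\sigma|^2[\mathcal N(W)-\mathcal N(V)].
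$$

On $[t_*,T]$ we have $|\sigma|^2=(T/t)e^{-2(T-t)}$ and $\int_{t_*}^t|\sigma|^2\le C|\sigma(t)|^2\le C$. The residual therefore has $\mathcal X$ norm at most $C|\sigma|^2/t$, whose time integral is at most $C/T$.

As long as $\|v-W\|_{\mathcal X}\le1$, the nonlinear term has Lipschitz constant $C|\sigma|^2$. Duhamel's formula and Gronwall's inequality then give $\|v-W\|_{\mathcal X}\le C/T$ on $[t_*,T]$.

Thus (11) holds for the profile $\sigma(T)V(T)$, which is admissible with constants independent of $\varepsilon$. For this profile, Eq. (10) gives $U=\sigma V$, and (12) yields (24). ∎

These seed shapes are dense in $L^2$. Given a Schwartz function $f_0$, such as a Gaussian, take

$$
F=e^{it_*\xi^2/2}\hat f_0+s\langle\xi\rangle^{-p}.
$$

This is admissible unless $s\in\mathbb C$ lies in the closure of the curve $\xi\mapsto-\langle\xi\rangle^pe^{it_*\xi^2/2}\hat f_0(\xi)$. That set has measure zero, so $s$ can be arbitrarily small. The required smallness of $\varepsilon$ depends on the shape.

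### D. Expanding attractive pBEC

The sign condition in Theorem 2 cannot be removed, because modulational instability develops on the plateau.

**Theorem 4.** *Let $c<0$, and let $F$ be admissible with $F(0)=1$. There are no $M$, $T_0$ and $C$ for which (11), with $D=1$, implies (12).*

*Proof.* Suppose there are. The real-linear map $Sz=-z-(1+ic)\bar z$ on $\mathbb C$ is symmetric. Its largest eigenvalue is $\nu=\sqrt{1+c^2}-1>0$, with eigenvector $z_*$. Let $\chi={\rm sech}(\sqrt T\,y)$, and let $\zeta$ be the $L^2$ normalization of $z_*\chi^2\cos(\sqrt{2|c|}\,Ty)$.

For large $T$, both $u(T)=F$ and $\tilde u(T)=F+T^{-M-2}\zeta/\chi$ satisfy (11). Put $w=\tilde u-u$ and $z=e^{ic\tau}\chi w$, and consider times

$$
\tau\le\tau_1=(M+3)\nu^{-1}\ln T .
$$

By (12) and interpolation, $u$ and $\tilde u$ equal $U+O(T^{-3/8})$ uniformly. The formula for $\mu-n$ in Step 0 gives $n(0,t)=1+O(1/T)$. Both solutions therefore equal $e^{-ic\tau}+O(T^{-1/4})$ for $|y|\le T^{-1/4}$. Elsewhere $\chi\le2\exp(-T^{1/4})$.

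Commuting $\chi$ with the dispersive term produces an error of norm at most $T^{-3/2}\|\chi w_y\|+T^{-1}\|z\|$. Apply (3) at order $M'$, with $|J|=T^{-1/2}$ and $\ell=T^{-5/4}$. Estimate (16) holds at order $M'$ for either sign of $c$, and gives $\|\partial_y^{M'}w\|\le CT^{M'}e^{(K_0+1)\tau}$. Hence

$$
T^{-3/2}\|\chi w_y\|\le CT^{-1/4}\|z\|+CT^{-M'/4}e^{(K_0+1)\tau_1}.
$$

Choosing $M'$ large, we obtain

$$
z_t=i\Big(\frac{z_{yy}}{2t^2}-cz\Big)+Sz+\mathcal R,\qquad
\|\mathcal R\|\le CT^{-1/4}\|z\|+CT^{-M-3}.
$$

The first term is skew-adjoint, so $\|z\|\le2T^{-M-2}e^{\nu\tau}$.

We also have $S\zeta=\nu\zeta$ and $\|\zeta_{yy}/2t^2-c\zeta\|\le CT^{-1/2}$. The projection $\theta={\rm Re}\langle z,\zeta\rangle$ therefore satisfies

$$
\dot\theta=\nu\theta+O\big(T^{-M-9/4}e^{\nu\tau}\big),\qquad\theta(T)=T^{-M-2}.
$$

At $\tau=\tau_1$ this gives $\theta=T(1+o(1))$. But (12) implies $\|z\|\le CT^{-1/2}$, a contradiction. ∎

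## V. Conclusion

The Gaussian window of Ref. [12] is given exactly by Eq. (7). It needs a trap, and it is a property of the ansatz that the cGP equation does not share. The full equation supports a different kind of stable trapless condensate, an expanding plateau with the explicit profile (10). For repulsive interactions this state is nonlinearly stable for every $g_1>0$ and $\gamma_{\rm eff}>0$, and it grows from weak seeds according to Eq. (24). For attractive interactions the uniform estimates (12) fail.

Our proofs require power-law wings, which may be arbitrarily weak, and we have not computed the threshold $T_0$. Purely Gaussian tails, the borderline $g=0$ and two dimensions are not covered. Theorem 4 also leaves open whether some attractive clouds are stable in a weaker, nonuniform sense.
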